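\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\RR}{\mathscr R}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title[Energy-maximizing planar flows]
{Generic uniqueness and stability of energy-maximizing planar flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

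\begin{document}

\begin{abstract}
We prove that in every bounded simply connected planar domain, a generic nonnegative vorticity has exactly one rearrangement of maximal kinetic energy, up to the isometries of the domain. Genericity may be taken in $L^p$, $C^k$ or $C^\infty$. The domain is fixed, and need not be convex or smooth. The maximizers are then finite in number, and each is a Lyapunov stable steady solution of the 2-D Euler equations. The proof rests on a rigidity theorem: a monotone steady flow with a nowhere smooth vorticity profile is determined, together with its domain, by the distribution functions of its vorticity and its stream function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $D\subset\R^2$ be a bounded simply connected domain filled with an ideal fluid. In terms of the vorticity $\omega$, the incompressible Euler equations with an impermeable wall read
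\begin{equation}\label{eq:euler}
 \partial_t\omega+\mathbf v\cdot\nabla\omega=0,\qquad
 \mathbf v=\nabla^\perp\G\omega .
\end{equation}
Here $\nabla^\perp=(\partial_2,-\partial_1)$, and the stream function $u=\G\omega\in H_0^1(D)$ solves $-\Delta u=\omega$. If $\partial D$ is smooth, every bounded initial vorticity generates a unique global solution \cite{Yudovich}. This solution conserves the kinetic energy
\[
 \cE(\omega)=\frac12\int_D\omega\,\G\omega\,\mathrm dx
\]
and stays in the rearrangement class of its initial value, where
\[
 \RR(\omega)=\bigl\{\zeta:\ |\{\zeta>c\}|=|\{\omega>c\}|\ \text{ for all }c\in\R\bigr\}.
\]
The class is described by its \emph{profile} $\omega^*$, the nonincreasing rearrangement of $\omega$ on $(0,|D|)$.

Kelvin \cite{Kelvin} proposed to find stable steady flows by maximizing the energy over such a class. We write
\[
 V(\omega)=\sup_{\RR(\omega)}\cE,\qquad
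 \M(\omega)=\{\zeta\in\RR(\omega):\cE(\zeta)=V(\omega)\}.
\]
Turkington \cite{Turkington} solved this problem for vortex patches, and Burton \cite{B87,B89} for general classes. The set $\M(\omega)$ is nonempty, and its elements are steady flows whose vorticity is a nondecreasing function of the stream function. Burton \cite{B05} also proved that a maximizer is Lyapunov stable \emph{provided that it is isolated} in $\M(\omega)$. Existence is therefore unconditional, whereas stability depends on the structure of $\M(\omega)$.

Isolation has been verified for special domains or special classes. In a disk, every nonnegative class has a unique maximizer \cite{BM}. For highly concentrated patches near a nondegenerate minimum of the Robin function, local uniqueness and stability were obtained in \cite{CGPY,CW}. The work closest to ours is that of Cao, Wang and Wang \cite{CWW}. They show that a convex domain carries finitely many maximizing patches of each area, and deduce their stability when the boundary is smooth. Their argument combines convexity with the fact that a patch has a single interface, and they leave general simply connected domains open. For general profiles, the local theory of Choffrut and \v Sver\'ak \cite{CS} assumes nondegeneracy. The recent uniqueness theorems for the Lane--Emden equation \cite{BCDT,CLPZZ} concern convex domains and a prescribed nonlinearity, while in Kelvin's problem the nonlinearity is one of the unknowns.

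Our aim is to determine $\M(\omega)$ in an arbitrary simply connected domain for typical vorticity. The group $\Iso(D)$ of Euclidean isometries that map $D$ onto itself acts on $\M(\omega)$ by composition. We show that this action is generically the only source of nonuniqueness. Below, $C^k(\overline D)$ is the space of restrictions of $C^k$ functions on $\R^2$, with the quotient topology. For a function space $X$, we write $X_+$ for its closed cone of nonnegative elements.

\begin{theorem}\label{thm:main}
Let $D\subset\R^2$ be a bounded simply connected domain, and let $X$ be one of the spaces
\[
 L^p(D),\quad 1<p\leq\infty,\qquad\qquad C^k(\overline D),\quad 0\leq k\leq\infty .
\]
The set $\mathscr U$ of all $\omega\in X_+$ for which $\M(\omega)$ is a single orbit,
\[
 \M(\omega)=\{\zeta\circ g:\ g\in\Iso(D)\},
\]
is a dense $G_\delta$ subset of $X_+$. For $\omega\in\mathscr U$ the set $\M(\omega)$ is finite. It is a single point if $\Iso(D)$ is trivial.
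\end{theorem}

Thus Burton's isolation hypothesis holds for generic nonnegative data in every simply connected domain. To state the dynamical consequence without regularity of the wall, we call a solution $\eta\in C([0,\infty);L^p(D))$ of \eqref{eq:euler} \emph{conservative} if
\[
 \eta(t)\in\RR(\eta(0)),\qquad \cE(\eta(t))=\cE(\eta(0))\qquad(t\geq0).
\]
Yudovich solutions in smooth domains are conservative for every $p<\infty$; see \cite{B05}.

\begin{corollary}\label{cor:stability}
Let $\omega\in\mathscr U\cap L^p(D)$, where $1<p<\infty$, and let $\zeta\in\M(\omega)$. For every $\eps>0$ there is $\delta>0$ such that all conservative solutions, of either sign, satisfy
\[
 \|\eta(0)-\zeta\|_{L^p(D)}<\delta
 \quad\Longrightarrow\quad
 \sup_{t\geq0}\|\eta(t)-\zeta\|_{L^p(D)}\leq\eps .
\]
\end{corollary}

\begin{corollary}\label{cor:patch}
Let $\omega\in L^p(D)_+$ be arbitrary, where $1<p<\infty$. Some element of $\M(\omega)$ is an $L^p$ limit of bounded steady flows that are stable in the sense of Corollary~\ref{cor:stability}. In particular, this holds for some energy-maximizing patch of each area.
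\end{corollary}

\begin{remark}\label{rem:scope}
The domain is never perturbed, in contrast with genericity results such as \cite{BHJY}. The exceptional set is also small in a measure-theoretic sense; see Remark~\ref{rem:haar}. A prescribed class may nevertheless be exceptional. In particular, we do not decide the question left open in \cite[Appendix~A]{CWW}, whether the maximizing \emph{patches} of a given area are finite in number in every simply connected domain. Vorticities that change sign are not treated.
\end{remark}

The proof has two steps. The first is a convexity argument of the kind used by Ma\~n\'e \cite{Mane} for minimizing measures. The maximal energy is convex in the profile, and each maximizer supplies a subgradient. This alone cannot give uniqueness, because a perturbation of the profile is rearranged together with the vorticity. At a point of differentiability one learns only that the stream functions of all maximizers are equimeasurable.

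The second step shows that this weak information determines the flow. We call a function \emph{nowhere smooth} on an interval if there is no open subinterval on which it agrees a.e.\ with a $C^\infty$ function.

\begin{theorem}\label{thm:rigidity}
For $i=0,1$, let $D_i\subset\R^2$ be a bounded simply connected domain. Let $\omega_i\in L^\infty(D_i)$ be positive a.e.\ and be a nondecreasing function of its stream function $u_i\in H_0^1(D_i)$. Suppose that
\[
 \omega_0^*=\omega_1^*,\qquad u_0^*=u_1^*,
\]
and that $\omega_0^*$ is nowhere smooth on some open interval. Then there is an isometry $g$ of $\R^2$ such that
\[
 g(D_1)=D_0,\qquad u_1=u_0\circ g .
\]
\end{theorem}

Here is the mechanism. Both stream functions solve one equation $-\Delta u=f(u)$. Suppose that the integrals of some geometric quantity over their level curves $\{u_i=t\}$ agree for all $t$. Differentiation in $t$ gives a relation $\alpha(t)+f(t)\beta(t)=0$, where $\alpha$ and $\beta$ are again differences of such integrals. These integrals are one degree smoother than $f$, so the roughness of $f$ forces $\alpha=\beta=0$. Each identity thus produces two new ones. Starting from the area, we recover the joint distribution of speed and curvature on a streamline, and then the streamline itself. The scheme resembles the construction of the observation space of a control system \cite{HK}, with $f$ as the input. It uses the smoothness of streamlines for rough $f$, which we obtain by the hodograph argument of Constantin and Escher \cite{CE}.

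Section~\ref{sec:prelim} collects facts about rearrangements and the local theory of level curves. Section~\ref{sec:invariants} develops the integral identities, and Section~\ref{sec:rigidity} proves Theorem~\ref{thm:rigidity}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:generic}, and the two corollaries in Section~\ref{sec:stability}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $D$ is bounded and simply connected. Every boundary point is then regular for the Dirichlet problem. Hence, for $\omega\in L^\infty(D)$,
\[
 \G\omega\in C(\overline D)\cap W^{2,r}_{\rm loc}(D)\quad(r<\infty),\qquad \G\omega=0\ \text{ on }\partial D .
\]
Let $1<p<\infty$. Since $H_0^1(D)$ embeds compactly in $L^{p'}(D)$, the strictly convex quadratic form $\cE$ is bounded and weakly sequentially continuous on $L^p(D)$. We use two standard facts about $\omega\in L^p(D)$.

\begin{itemize}
\item[(R1)] The weak closure of $\RR(\omega)$ is convex and weakly compact. The maximum of $\cE$ over this closure equals $V(\omega)$ and is attained only on $\RR(\omega)$. Every $\zeta\in\M(\omega)$ is a.e.\ a nondecreasing function of $\G\zeta$. See \cite{B87,B89}.
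\item[(R2)] One has $\omega=\omega^*\circ\sigma$ for a measure-preserving map $\sigma:D\to(0,|D|)$; see \cite{Ryff}. Moreover, $\|\omega^*-\eta^*\|_p\leq\|\omega-\eta\|_p$ for every $\eta\in L^p(D)$.
\end{itemize}

The following form of Burton's compactness argument allows the class to vary.

\begin{lemma}\label{lem:compact}
Let $\omega_n\to\omega$ in $L^p(D)$. Then $V(\omega_n)\to V(\omega)$. If $\zeta_n\in\RR(\omega_n)$ and $\cE(\zeta_n)\to V(\omega)$, then a subsequence of $\zeta_n$ converges in $L^p(D)$ to an element of $\M(\omega)$.
\end{lemma}

\begin{proof}
By (R2), each element of $\RR(\omega_n)$ lies within distance $\|\omega_n-\omega\|_p$ of an element of $\RR(\omega)$, and conversely. Since $\cE$ is Lipschitz on bounded sets, the first assertion follows. For the same reason we may assume in the second that $\zeta_n\in\RR(\omega)$. A weak limit $\zeta$ of a subsequence has energy $V(\omega)$, so $\zeta\in\M(\omega)$ by (R1). As $\|\zeta_n\|_p=\|\zeta\|_p$, the convergence is strong.
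\end{proof}

We next express the nonlinearity of a monotone steady flow through its two distribution functions.

\begin{lemma}\label{lem:representation}
Let $\omega\in L^\infty(D)$ be positive a.e.\ and be a nondecreasing function of $u=\G\omega$. Put $M=\max u$ and $\mu(t)=|\{u>t\}|$.
\begin{itemize}
\item[(i)] The set $\{\nabla u=0\}$ has measure zero. The critical values of $u$ form a relatively closed null subset of $(0,M]$.
\item[(ii)] The function $\mu$ is a decreasing homeomorphism of $[0,M]$ onto $[0,|D|]$, with inverse $u^*$. The map $\mu\circ u$ is measure preserving, and
\begin{equation}\label{eq:pde}
 -\Delta u=\omega=f(u)\quad\text{a.e.},\qquad f=\omega^*\circ\mu .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The maximum principle gives $u>0$ in $D$. The gradient of a Sobolev function vanishes a.e.\ on each of its level sets. Thus $\Delta u=0$ a.e.\ on $\{\nabla u=0\}$, and this set is null because $\omega>0$. The level sets of $u$ are then null as well. The critical values are null by the Morse--Sard theorem for $W^{2,r}_{\rm loc}$ functions of two variables with $r>2$ \cite{dP}. They are relatively closed because $\{u\geq t\}$ is compact for $t>0$.

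Since level sets are null, $\mu$ is continuous and $\mu\circ u$ preserves measure. Since $u$ is continuous and $D$ is connected, $\mu$ is strictly decreasing. Finally, $\omega$ is a nonincreasing function of $\mu\circ u$. That function is equimeasurable with $\omega$, so it equals $\omega^*$ a.e.
\end{proof}

The nonlinearity in \eqref{eq:pde} is merely bounded. It is, however, constant along level curves, and this gives both tangential smoothness and unique continuation. Suppose that $u_y>0$ at a point, in suitable Cartesian coordinates $(x,y)$. Near that point we write the level curves as graphs,
\[
 u(x,h(x,t))=t,
\]
with $(x,t)$ in a small rectangle.

\begin{lemma}\label{lem:hodograph}
Let $f$ be bounded. Let $u$ belong to $W^{2,r}$ for all $r<\infty$ and solve $-\Delta u=f(u)$ near a point $\mathbf p$ where $u_y>0$.
\begin{itemize}
\item[(i)] All the functions $\partial_x^jh$ and $\partial_x^jh_t$, $j\geq0$, are locally Lipschitz. If $f$ agrees a.e.\ with a $C^m$ function on an interval, $m\geq0$, then they are of class $C^{m+1}$ for $t$ in that interval.
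\item[(ii)] Let $\tilde u$ be another such solution near $\mathbf p$, with the same $f$. Suppose that $u$ and $\tilde u$ agree together with their gradients along a level arc of $u$ through $\mathbf p$, or that they agree on an open set whose closure contains $\mathbf p$. Then $u=\tilde u$ near $\mathbf p$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $u_y=1/h_t$ and $u_x=-h_x/h_t$. So $h\in W^{2,r}\subset C^{1,\alpha}$ satisfies
\begin{equation}\label{eq:hodograph}
 \partial_x\frac{h_x}{h_t}-\partial_t\frac{1+h_x^2}{2h_t^2}=f(t).
\end{equation}
The left side is $\dv(\nabla\Lambda(\nabla h))$, where $\Lambda(\xi_1,\xi_2)=(1+\xi_1^2)/(2\xi_2)$ has positive definite Hessian on $\{\xi_2>0\}$. The right side does not depend on $x$. Hence difference quotients of $h$ in $x$ solve homogeneous elliptic equations in divergence form, with coefficients bounded in $C^\alpha$. The interior estimate \cite[Theorem~8.32]{GT} gives $h_x\in C^{1,\alpha}$. Repeating the argument gives $\partial_x^jh\in C^{1,\alpha}$ for every $j$.

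Solving \eqref{eq:hodograph} for $h_{tt}$, we find
\begin{equation}\label{eq:htt}
 h_{tt}=\frac{h_t^3f(t)-h_t^2h_{xx}+2h_xh_th_{xt}}{1+h_x^2}.
\end{equation}
Integrate this identity in $t$ and differentiate it $j$ times in $x$. It follows that the first derivatives of every function in the family $\{\partial_x^jh,\partial_x^jh_t\}$ are smooth expressions in $f(t)$ and finitely many members of the same family. Both claims in (i) follow, the second by induction on $m$.

For (ii), the two solutions have the same value and gradient at $\mathbf p$, so $h$ and $\tilde h$ are defined on a common rectangle. Their difference $v$ solves
\[
 \dv(A\nabla v)=0,\qquad
 A=\int_0^1D^2\Lambda\bigl(\theta\nabla h+(1-\theta)\nabla\tilde h\bigr)\,\mathrm d\theta .
\]
By (i), the symmetric positive definite matrix $A$ is locally Lipschitz. A weak solution of such an equation that vanishes on an open subset of the rectangle vanishes identically \cite{AKS}. This settles the second case. In the first case, $v$ and $\nabla v$ vanish on a segment $t=t_0$. After shrinking the rectangle, $v\mathbf 1_{\{t>t_0\}}$ and $v\mathbf 1_{\{t<t_0\}}$ are weak solutions, and the same theorem applies to each.
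\end{proof}

\section{Integral invariants and level-set geometry}\label{sec:invariants}

In this section $u_0$ and $u_1$ are as in Theorem~\ref{thm:rigidity}. By Lemma~\ref{lem:representation}, they have the same $M$ and $\mu$, and they solve \eqref{eq:pde} with the same $f$. By part (i) of that lemma, we can fix a nondegenerate compact interval $J\subset(0,M)$ such that
\begin{itemize}
\item every $t\in J$ is a regular value of both $u_0$ and $u_1$;
\item $\omega_0^*$ is nowhere smooth on $\mu(J)$.
\end{itemize}
For $t\in J$, each set $\{u_i=t\}$ is a finite union of smooth closed curves.

Let $u$ be either solution. On $\{u\in J\}$ we set
\[
 e=|\nabla u|^2,\quad a=e^{-1/2},\quad \nu=a\nabla u,\quad \kappa=-\dv\nu,\quad
 \partial_s=\nu^\perp\cdot\nabla,\quad N=a\,\nu\cdot\nabla .
\]
Thus $\kappa$ is the curvature of the level curve, $s$ is its arclength, and $Nu=1$. The level curves move with normal speed $a$ as $t$ increases. The equation $\dv(e^{1/2}\nu)=-f(u)$ and the usual formulas for a moving curve give
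\begin{equation}\label{eq:evolution}
 Ne=2\kappa e^{1/2}-2f(u),\qquad
 N\kappa=a_{ss}+\kappa^2a,\qquad
 N\partial_s=\partial_sN+\kappa a\,\partial_s .
\end{equation}

These formulas, and their tangential derivatives, remain valid for bounded $f$. Indeed, in the chart of Lemma~\ref{lem:hodograph},
\[
 e=\frac{1+h_x^2}{h_t^2},\qquad \kappa=\frac{h_{xx}}{(1+h_x^2)^{3/2}},\qquad
 N=\partial_t-\frac{h_xh_t}{1+h_x^2}\,\partial_x,
\]
and $\partial_s=\pm(1+h_x^2)^{-1/2}\partial_x$. So $\nu$, $e$, $\kappa$ and their tangential derivatives are smooth functions of the Lipschitz family in Lemma~\ref{lem:hodograph}(i). The $t$-derivatives of that family are obtained from \eqref{eq:htt} by differentiation in $x$. The computation is therefore the same as for smooth $f$, and it holds almost everywhere.

Let $\cP$ be the algebra of polynomials in the variables
\[
 e^{1/2},\quad e^{-1/2},\quad \kappa,\quad \partial_s^je,\quad \partial_s^j\kappa\qquad(j\geq1).
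\]
Let $\partial_e$ denote the partial derivative with respect to the undifferentiated variable $e$. Since $\partial_sf(u)=0$, the term $f(u)$ enters \eqref{eq:evolution} and its tangential derivatives only through $Ne$. Hence there is a linear operator $T:\cP\to\cP$, independent of $u$ and $f$, such that
\begin{equation}\label{eq:T}
 Np-\kappa a\,p=Tp-2f(u)\,\partial_ep\qquad(p\in\cP).
\end{equation}
We need $T$ explicitly only in the following case. For a polynomial $\theta$ and an integer $n\geq0$,
\begin{equation}\label{eq:Texplicit}
 T\bigl(\theta(e)\kappa^n\bigr)=2e^{1/2}\theta'(e)\kappa^{n+1}
 +\theta(e)\Bigl[n\kappa^{n-1}(e^{-1/2})_{ss}+(n-1)\kappa^{n+1}e^{-1/2}\Bigr].
\end{equation}

For $p\in\cP$ and $t\in J$, define
\[
 I^i_p(t)=\int_{\{u_i=t\}}p\,\mathrm ds,\qquad W_p=I_p^0-I_p^1 .
\]
These integrals obey a linear system in which $f$ appears only as a coefficient.

\begin{lemma}\label{lem:system}
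Each $I_p^i$ is Lipschitz on $J$, and
\begin{equation}\label{eq:system}
 \frac{\mathrm d}{\mathrm dt}I_p^i=I^i_{Tp}-2f\,I^i_{\partial_ep}\quad\text{a.e.}
\end{equation}
If $f$ agrees a.e.\ with a $C^m$ function on a subinterval, then every $I_p^i$ is $C^{m+1}$ there. Moreover, $f$ is nowhere smooth on $J$.
\end{lemma}

\begin{proof}
The field $p\nu$ is Lipschitz, and $\dv(p\nu)=a^{-1}(Np-\kappa ap)$. The divergence theorem on $\{t_1<u_i<t_2\}$ and the coarea formula give
\[
 I_p^i(t_2)-I_p^i(t_1)=\int_{t_1}^{t_2}\int_{\{u_i=t\}}(Np-\kappa ap)\,\mathrm ds\,\mathrm dt .
\]
Together with \eqref{eq:T}, this proves \eqref{eq:system}. The regularity assertion follows from \eqref{eq:system} by induction on $m$, applied to all $p$ at once.

The coarea formula also gives
\begin{equation}\label{eq:coarea}
 \mu'=-I^0_{a}=-I^1_{a}<0\quad\text{on }J .
\end{equation}
If $f$ were smooth on a subinterval, then $\mu$ would be a smooth diffeomorphism there. The function $\omega_0^*=f\circ\mu^{-1}$ would then be smooth on a subinterval of $\mu(J)$, contrary to the choice of $J$.
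\end{proof}

We now study the linear space of quantities whose integrals do not distinguish the two flows,
\[
 \cN=\{p\in\cP:\ W_p=0\ \text{on }J\}.
\]
For $c>0$, let $p^c$ be the expression obtained from $p$ by replacing the undifferentiated variable $e$ with $e+c$. We define $W_{p^c}$ by the same formula as $W_p$.

\begin{lemma}\label{lem:closure}
If $p\in\cN$, then $\partial_ep\in\cN$ and $Tp\in\cN$. Furthermore, $W_{p^c}=0$ on $J$ for every $c>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:system},
\begin{equation}\label{eq:relation}
 W_{Tp}=2f\,W_{\partial_ep}\quad\text{a.e. on }J .
\end{equation}
Suppose that the continuous function $W_{\partial_ep}$ is not identically zero. Then it has no zero on some open interval $J'$, and
\[
 f=\frac{W_{Tp}}{2W_{\partial_ep}}\quad\text{a.e. on }J' .
\]
The right side is continuous. If it is $C^m$, then Lemma~\ref{lem:system} shows that it is $C^{m+1}$. So it is smooth, which contradicts the last assertion of that lemma. Therefore $\partial_ep\in\cN$, and \eqref{eq:relation} gives $Tp\in\cN$.

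Fix $t\in J$. The function $c\mapsto W_{p^c}(t)$ is real analytic on $(-e_0,\infty)$, where $e_0>0$ is the minimum of $e$ over the two level sets. Its $j$th derivative at $c=0$ is $W_{\partial_e^jp}(t)=0$. Hence it vanishes identically.
\end{proof}

Sending $c$ to infinity isolates the first term of \eqref{eq:Texplicit}. This yields all joint moments of $e$ and $\kappa$.

\begin{proposition}\label{prop:moments}
For every $t\in J$, the map $(e,\kappa)$ has the same image on $\{u_0=t\}$ as on $\{u_1=t\}$.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:moments}
 \theta(e)\kappa^n\in\cN\quad\text{for every polynomial $\theta$ and every $n\geq0$.}
\end{equation}
By \eqref{eq:coarea}, $e^{-1/2}\in\cN$. Apply the last assertion of Lemma~\ref{lem:closure} to this element. For large $c$ we obtain
\[
 0=\sum_{j=0}^\infty\binom{-1/2}{j}c^{-j-1/2}\,W_{e^j}(t).
\]
All the binomial coefficients are nonzero, so \eqref{eq:moments} holds for $n=0$.

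Assume that it holds for some $n$, and fix $\theta$ and $c>0$. Then $\theta(e-c)\kappa^n\in\cN$, and therefore $q=T(\theta(e-c)\kappa^n)\in\cN$. By \eqref{eq:Texplicit},
\[
 q^c=2(e+c)^{1/2}\theta'(e)\kappa^{n+1}
 +\theta(e)\Bigl[n\kappa^{n-1}\bigl((e+c)^{-1/2}\bigr)_{ss}+(n-1)\kappa^{n+1}(e+c)^{-1/2}\Bigr].
\]
Lemma~\ref{lem:closure} gives $W_{q^c}=0$. As $c\to\infty$, the function $c^{-1/2}q^c$ converges uniformly to $2\theta'(e)\kappa^{n+1}$ on both level sets. Hence $\theta'(e)\kappa^{n+1}\in\cN$. Every polynomial is a derivative, so the induction is complete.

The push-forwards of arclength under $(e,\kappa)$ are thus compactly supported measures with the same moments, and they coincide. Their supports are the two images.
\end{proof}

The common image relates curvature to speed, but does not say how fast this relation is traversed. A second use of the roughness of $f$ recovers the arclength.

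\begin{proposition}\label{prop:arcs}
There is an isometry $g$ of $\R^2$ such that $u_1$ and $u_0\circ g$ agree, together with their gradients, along an arc of a regular level curve of $u_1$.
\end{proposition}

\begin{proof}
It suffices to find $t\in J$ and arcs of $\{u_0=t\}$ and $\{u_1=t\}$ on which $a$ and $\kappa$ are the same functions of arclength, for suitable orientations. Indeed, the unit tangent $\tau$ and the normal $\nu$ satisfy $\tau'=\kappa\nu$ and $\nu'=-\kappa\tau$ in either orientation. So an isometry carries one arc, with its field $\nu$, to the other, and $\nabla u=\nu/a$ on both.

From \eqref{eq:evolution} we record
\begin{equation}\label{eq:Na}
 Na=-\kappa a^2+f(u)a^3,\qquad Na_s=\partial_s(Na)+\kappa a\,a_s .
\end{equation}

Suppose first that $a_s=0$ on $\{u_i\in\operatorname{int}J\}$ for both $i$. Then \eqref{eq:Na} gives $\kappa_s=0$ there. Thus $a$ and $\kappa$ are constant on each level curve, and Proposition~\ref{prop:moments} provides the required arcs.

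Otherwise, after exchanging the indices if necessary, $a_s\neq0$ at some point of $\{u_0\in\operatorname{int}J\}$. Near any point where $a_s\neq0$, the pair $(t,a)=(u,|\nabla u|^{-1})$ is a bi-Lipschitz coordinate system. We call such a coordinate patch a \emph{sheet}. On a sheet we write
\[
 \kappa=K(t,a),\qquad a_s^2=S(t,a)>0 .
\]
Since $\partial_a=a_s^{-1}\partial_s$, the functions $K$ and $S$ and all their $a$-derivatives have the regularity stated in Lemma~\ref{lem:hodograph}(i). Fix a sheet of $u_0$, with curvature function $K_0$.

We first match it with a sheet of $u_1$. Let $Z$ be the image under $(t,a)$ of the set $\{u_1\in J,\ a_s=0\}$. It is compact, and by Sard's theorem it meets each line $t=\mathrm{const}$ in a null set. So $Z$ has empty interior, and the domain of $K_0$ contains a point $(t_0,a_0)\notin Z$. By compactness, the preimage of a small neighborhood of this point under the map $(t,a)$ of $u_1$ is covered by finitely many sheets. Let $K^{(1)},\dots,K^{(n)}$ be their curvature functions, all defined on that neighborhood. By Proposition~\ref{prop:moments}, the relatively closed sets $\{K_0=K^{(j)}\}$ cover the neighborhood. One of them therefore contains an open rectangle $R$.

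We now have one sheet of each solution over $R$, with a common function $K$ and with functions $S_0$ and $S_1$. By \eqref{eq:Na}, on both sheets
\[
 N=\partial_t+b\,\partial_a,\qquad b=-Ka^2+f(t)a^3 .
\]
Since $a_{ss}=\frac12\partial_aS_i$, the second identity in \eqref{eq:evolution} becomes
\[
 \partial_tK+b\,\partial_aK=\tfrac12\partial_aS_i+K^2a\quad\text{a.e. in }R,\qquad i=0,1 .
\]
Hence $S_0-S_1=C(t)$ for a Lipschitz function $C$. The second identity in \eqref{eq:Na} gives
\[
 \partial_tS_i+b\,\partial_aS_i=2(\partial_ab+Ka)S_i .
\]
Subtracting the two equations, we obtain
\begin{equation}\label{eq:C}
 C'(t)=2\bigl(3f(t)a^2-a^2\partial_aK-aK\bigr)C(t)\quad\text{a.e. in }R .
\end{equation}

Suppose that $C$ has no zero on some open interval $J'$. For a.e.\ $t\in J'$, the expression in parentheses in \eqref{eq:C} is then independent of $a$. Evaluating it at two fixed values $a_1\neq a_2$ gives
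\[
 f(t)=\frac{(a^2\partial_aK+aK)(t,a_1)-(a^2\partial_aK+aK)(t,a_2)}{3(a_1^2-a_2^2)}
 \quad\text{a.e. on }J' .
\]
The right side is continuous. If it is $C^m$, then it is $C^{m+1}$ by Lemma~\ref{lem:hodograph}(i). Thus it is smooth, which contradicts Lemma~\ref{lem:system}.

Consequently $S_0=S_1$ on $R$. Fix a level $t$ in $R$. Parametrize the two arcs by arclength in the direction of increasing $a$, starting from the same value of $a$. On both arcs $a'=\sqrt{S_0(t,a)}$ and $\kappa=K(t,a)$. So $a$ and $\kappa$ are the same functions of arclength.
\end{proof}

\section{Proof of the rigidity theorem}\label{sec:rigidity}

Lemma~\ref{lem:hodograph} propagates a local coincidence through noncritical points only. Positivity of the vorticity and simple connectedness ensure that the critical set cannot block this propagation.

\begin{lemma}\label{lem:connected}
Under the assumptions of Lemma~\ref{lem:representation}, the set $\mathcal O=\{\nabla u\neq0\}$ is connected and dense in $D$.
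\end{lemma}

\begin{proof}
Density follows from Lemma~\ref{lem:representation}(i). We first observe that no component $U$ of $\mathcal O$ satisfies $\overline U\subset D$. Otherwise $\nabla u\in H^1(U)\cap C(\overline U)$ would vanish on $\partial U$, and so would belong to $H_0^1(U)$. This would give
\[
 0=-\int_U\Delta u\,\mathrm dx=\int_U\omega\,\mathrm dx>0 .
\]

Let $\mathbf p,\mathbf p'\in\mathcal O$, and join them by a path in $D$. Choose a regular value $t>0$ below the minimum of $u$ on the path. Both points lie in one component $\Omega$ of $\{u>t\}$, which is bounded by finitely many disjoint Jordan curves. The interior of each curve lies in $D$, because $D$ is simply connected. The strong minimum principle gives $u>t$ in that interior. Thus none of the curves encloses another, and $\partial\Omega$ is a single curve.

This curve lies in one component $U_0$ of $\mathcal O$. Any other component that meets $\Omega$ is contained in $\Omega$, which the first observation excludes. Hence $\mathbf p,\mathbf p'\in U_0$.
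\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Let $g$ be given by Proposition~\ref{prop:arcs}. The function $u_0\circ g$ solves the same equation as $u_1$. Let $\mathcal O_1=\{\nabla u_1\neq0\}$, and let $U$ be the set of points of $\mathcal O_1$ near which $u_0\circ g$ is defined and equals $u_1$. This set is open, and it is nonempty by Lemma~\ref{lem:hodograph}(ii).

Suppose that $\mathbf p_n\in U$ and $\mathbf p_n\to\mathbf p\in\mathcal O_1$. Since $u_0\in C(\overline{D_0})$, we have $u_0(g\mathbf p)=u_1(\mathbf p)>0$, and so $g\mathbf p\in D_0$. Lemma~\ref{lem:hodograph}(ii) then gives $\mathbf p\in U$. By Lemma~\ref{lem:connected}, $U=\mathcal O_1$, and by continuity
\[
 u_0\circ g=u_1\quad\text{on }\overline{D_1}.
\]
Thus $u_0$ is positive on $g(D_1)$ and vanishes on its boundary. It follows that $g(D_1)$ is a relatively open and closed subset of $D_0$. Hence $g(D_1)=D_0$.
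\end{proof}

\section{Convexity and generic uniqueness}\label{sec:generic}

We perturb a vorticity by relabeling its values. Let $\rho\in L^\infty(D)$ satisfy
\begin{equation}\label{eq:rho}
 \rho_-:=\operatorname*{ess\,inf}_D\rho>0,\qquad |\{\rho=c\}|=0\quad\text{for every }c\in\R .
\end{equation}
Then $\rho^*$ is strictly decreasing. Fix $L\geq\|\rho\|_\infty$ and an integer $m\geq1$, and put
\[
 B=C^m([-L,L]),\qquad B^+=\{\Phi\in B:\ \min\Phi'>0,\ \Phi(\rho_-)>0\}.
\]
The set $B^+$ is an open neighborhood of the identity function in the separable Banach space $B$. The next proposition shows that a generic relabeling meets both hypotheses of the rigidity theorem.

\begin{proposition}\label{prop:relabel}
For all $\Phi\in B^+$ outside a meager set, $\M(\Phi\circ\rho)$ is a single orbit of $\Iso(D)$.
\end{proposition}

\begin{proof}
Define
\[
 \mathcal V(\Phi)=\sup_{\zeta\in\RR(\rho)}\cE(\Phi\circ\zeta)\qquad(\Phi\in B).
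\]
This is a supremum of nonnegative quadratic forms, and it is bounded on bounded sets. So it is convex and continuous. By Mazur's theorem \cite[Theorem~1.20]{Phelps}, it is G\^ateaux differentiable outside a meager set. For $\Phi\in B^+$ we have $\mathcal V(\Phi)=V(\Phi\circ\rho)$ and $(\Phi\circ\rho)^*=\Phi\circ\rho^*$.

Let $\Phi\in B^+$ be a point of differentiability. Every element of $\M(\Phi\circ\rho)$ has the form $\Phi\circ\zeta$ with $\zeta\in\RR(\rho)$. Let $u$ be its stream function. For $\chi\in B$,
\[
 \mathcal V(\Phi+\chi)\geq\cE(\Phi\circ\zeta+\chi\circ\zeta)
 \geq\mathcal V(\Phi)+\int_Du\,\chi(\zeta)\,\mathrm dx .
\]
By (R1) and Lemma~\ref{lem:representation}, $\zeta=\rho^*(\mu(u))$ and $u=u^*(\mu(u))$, where $\mu\circ u$ preserves measure. A convex function has only one subgradient at a point of differentiability, so
\begin{equation}\label{eq:derivative}
 \mathcal V'(\Phi)\chi=\int_0^{|D|}u^*(z)\,\chi(\rho^*(z))\,\mathrm dz\qquad(\chi\in B).
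\end{equation}
Let $\chi$ tend boundedly and pointwise to the indicator function of $(\rho^*(z_0),\infty)$. Since $\rho^*$ is strictly decreasing, the right side of \eqref{eq:derivative} tends to $\int_0^{z_0}u^*$. The left side does not depend on the maximizer, and $z_0$ is arbitrary. Hence all maximizers have the same $u^*$.

Next let $I\subset(0,|D|)$ be an open interval with rational endpoints, and set
\[
 B_I=\{\Phi\in B:\ \Phi\circ\rho^*\in W^{m+2,\infty}(I)\}.
\]
This linear subspace is the union of the closed sets $\{\|\Phi\circ\rho^*\|_{W^{m+2,\infty}(I)}\leq n\}$, $n\geq1$. We check that it is a proper subspace. This is clear if it does not contain the identity. If it does, then $\rho^*$ is $C^{m+1}$ on $I$ and has nonzero derivative at some $z_0\in I$. In that case the function $\Phi(c)=(c-\rho^*(z_0))_+^{m+1}$ belongs to $B$, but the $(m+1)$st derivative of $\Phi\circ\rho^*$ jumps at $z_0$.

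A proper subspace has empty interior, so each $B_I$ is meager. If $\Phi$ lies in none of these countably many sets, then $\Phi\circ\rho^*$ is nowhere smooth on $(0,|D|)$.

Outside the union of the exceptional sets, Theorem~\ref{thm:rigidity} applies to any two maximizers, with $D_0=D_1=D$. They therefore differ by an element of $\Iso(D)$.
\end{proof}

Upper semicontinuity of the set of maximizers now transfers this conclusion to each space in Theorem~\ref{thm:main}, including $C^\infty(\overline D)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\Iso(D)$ fixes the centroid of $D$ and is a closed subgroup of the orthogonal group about that point. Choose $q\in(1,\infty)$ such that $X$ embeds continuously in $L^q(D)$, and define
\[
 d(\omega)=\max_{\zeta,\zeta'\in\M(\omega)}\ \min_{g\in\Iso(D)}\|\zeta\circ g-\zeta'\|_q .
\]
By Lemma~\ref{lem:compact}, the set $\M(\omega)$ is compact and $d$ is upper semicontinuous on $L^q(D)$. Thus
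\[
 \mathscr U=\{\omega\in X_+:d(\omega)=0\}=\bigcap_{n\geq1}\mathscr U_n,\qquad
 \mathscr U_n=\{\omega\in X_+:d(\omega)<1/n\},
\]
and each $\mathscr U_n$ is open in $X_+$. Since $X_+$ is completely metrizable, it remains to show that each $\mathscr U_n$ is dense.

Let $\mathscr O\subset X_+$ be nonempty and relatively open. It contains a bounded function $\omega$. Choose a nonconstant affine function $\ell$ with $\ell\geq1$ on $D$. For $\eps\neq\eps'$, a level set of $\omega+\eps\ell$ meets a level set of $\omega+\eps'\ell$ in a subset of a line. Level sets of positive measure belonging to different $\eps$ are therefore essentially disjoint, and they occur for at most countably many $\eps$. So we can fix a small $\eps>0$ such that $\rho=\omega+\eps\ell$ lies in $\mathscr O$ and satisfies \eqref{eq:rho}.

Choose $L\geq\|\rho\|_\infty$. If $X=C^k(\overline D)$, take $L$ large enough to bound a compactly supported $C^k$ extension of $\rho$ as well. By the chain rule, there are $m\geq1$ and an open neighborhood $B'\subset B^+$ of the identity in $C^m([-L,L])$ such that
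\[
 \Phi\circ\rho\in\mathscr O\quad\text{for every polynomial }\Phi\in B' .
\]
Proposition~\ref{prop:relabel} gives $\Phi_0\in B'$ with $d(\Phi_0\circ\rho)=0$. Polynomials are dense in $C^m([-L,L])$, and $d$ is upper semicontinuous on $L^q(D)$. Hence some polynomial $\Phi\in B'$ satisfies $d(\Phi\circ\rho)<1/n$. Thus $\mathscr O\cap\mathscr U_n\neq\varnothing$.

Finally, if $\Iso(D)$ is infinite, then it contains every rotation about the centroid, and $D$ is a disk. In a disk the symmetric decreasing rearrangement of $\omega$ is a maximizer \cite{BM}, and its orbit is a single point. So $\M(\omega)$ is finite for every $\omega\in\mathscr U$.
\end{proof}

\begin{remark}\label{rem:haar}
The exceptional set in Proposition~\ref{prop:relabel} is also Haar null in $B$. A locally Lipschitz real function on a separable Banach space is G\^ateaux differentiable outside a Haar null set, and countable unions of Haar null sets are Haar null \cite[Chapter~6]{BL}. Each $B_I$ is Haar null because it is a Borel set that meets every line in a fixed transversal direction at most once.
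\end{remark}

\begin{remark}\label{rem:inverse}
The maximal energy determines the domain. Let $D_0$ and $D_1$ be bounded, simply connected and of equal area. Suppose that their maximal energies agree on a nonempty $L^2$-open set of nonnegative profiles. This set contains a bounded, strictly decreasing profile $\rho^*$ with positive infimum. The two corresponding functions $\mathcal V$ then agree near the identity. For generic $\Phi$ near the identity, \eqref{eq:derivative} shows that the maximizers in $D_0$ and $D_1$ have equimeasurable stream functions, and $\Phi\circ\rho^*$ is nowhere smooth. By Theorem~\ref{thm:rigidity}, the domains are congruent.
\end{remark}

\section{Stability}\label{sec:stability}

With finiteness established, stability follows from Burton's argument \cite{B05}. We include it because no regularity of $\partial D$ has been assumed.

\begin{proof}[Proof of Corollary~\ref{cor:stability}]
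Since $\M(\omega)$ is finite, we may decrease $\eps$ so that the closed $L^p$ balls of radius $\eps$ about its elements are pairwise disjoint. We claim that there is $\delta\in(0,\eps)$ such that
\[
 \|\eta_0-\zeta\|_p<\delta,\quad \eta\in\RR(\eta_0),\quad \cE(\eta)=\cE(\eta_0)
 \quad\Longrightarrow\quad \operatorname{dist}_{L^p}(\eta,\M(\omega))\leq\eps .
\]
Otherwise there are $\eta_{0,n}\to\zeta$ and $\eta_n\in\RR(\eta_{0,n})$ such that $\cE(\eta_n)\to V(\zeta)$, while $\eta_n$ stays at distance more than $\eps$ from $\M(\zeta)=\M(\omega)$. This contradicts Lemma~\ref{lem:compact}.

A conservative solution starting within $\delta$ of $\zeta$ therefore remains in the union of the balls. By continuity in time, it remains in the ball about $\zeta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:patch}]
Bounded functions are dense in $L^p(D)_+$. By Theorem~\ref{thm:main} with $X=L^\infty(D)$, there are bounded $\omega_n\in\mathscr U$ with $\omega_n\to\omega$ in $L^p(D)$. Choose $\zeta_n\in\M(\omega_n)$. Each $\zeta_n$ is a bounded steady flow, and it is stable by Corollary~\ref{cor:stability}. By Lemma~\ref{lem:compact}, a subsequence converges in $L^p(D)$ to an element of $\M(\omega)$.
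\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} N. Aronszajn, A. Krzywicki and J. Szarski, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. \textbf{4} (1962), 417--453.

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta and P.-D. Thizy, \emph{Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains}, arXiv:2612.01713.

\bibitem{BHJY} D. Bartolucci, Y. Hu, A. Jevnikar and W. Yang, \emph{Generic properties of free boundary problems in plasma physics}, Nonlinearity \textbf{35} (2022), 411--444.

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis}, Vol.~1, Amer. Math. Soc., 2000.

\bibitem{B87} G. R. Burton, \emph{Rearrangements of functions, maximization of convex functionals, and vortex rings}, Math. Ann. \textbf{276} (1987), 225--253.

\bibitem{B89} G. R. Burton, \emph{Variational problems on classes of rearrangements and multiple configurations for steady vortices}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{6} (1989), 295--319.

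\bibitem{B05} G. R. Burton, \emph{Global nonlinear stability for steady ideal fluid flow in bounded planar domains}, Arch. Ration. Mech. Anal. \textbf{176} (2005), 149--163.

\bibitem{BM} G. R. Burton and J. B. McLeod, \emph{Maximisation and minimisation on classes of rearrangements}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{119} (1991), 287--300.

\bibitem{CGPY} D. Cao, Y. Guo, S. Peng and S. Yan, \emph{Local uniqueness for vortex patch problem in incompressible planar steady flow}, J. Math. Pures Appl. \textbf{131} (2019), 251--289.

\bibitem{CW} D. Cao and G. Wang, \emph{Nonlinear stability of planar vortex patches in an ideal fluid}, J. Math. Fluid Mech. \textbf{23} (2021), Paper No.~58.

\bibitem{CWW} D. Cao, G. Wang and Y. Wang, \emph{Boundary regularity, finiteness and stability of energy-maximizing vortex patches}, arXiv:2611.19694.

\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong and Y. Zhou, \emph{Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, arXiv:2611.39692.

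\bibitem{CS} A. Choffrut and V. \v Sver\'ak, \emph{Local structure of the set of steady-state solutions to the 2D incompressible Euler equations}, Geom. Funct. Anal. \textbf{22} (2012), 136--201.

\bibitem{CE} A. Constantin and J. Escher, \emph{Analyticity of periodic traveling free surface water waves with vorticity}, Ann. of Math. \textbf{173} (2011), 559--568.

\bibitem{dP} L. De Pascale, \emph{The Morse--Sard theorem in Sobolev spaces}, Indiana Univ. Math. J. \textbf{50} (2001), 1371--1386.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HK} R. Hermann and A. J. Krener, \emph{Nonlinear controllability and observability}, IEEE Trans. Automat. Control \textbf{22} (1977), 728--740.

\bibitem{Mane} R. Ma\~n\'e, \emph{Generic properties and problems of minimizing measures of Lagrangian systems}, Nonlinearity \textbf{9} (1996), 273--310.

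\bibitem{Phelps} R. R. Phelps, \emph{Convex Functions, Monotone Operators and Differentiability}, 2nd ed., Lecture Notes in Math. 1364, Springer, 1993.

\bibitem{Ryff} J. V. Ryff, \emph{Measure preserving transformations and rearrangements}, J. Math. Anal. Appl. \textbf{31} (1970), 449--458.

\bibitem{Kelvin} W. Thomson (Lord Kelvin), \emph{On maximum and minimum energy in vortex motion}, Nature \textbf{22} (1880), 618--620.

\bibitem{Turkington} B. Turkington, \emph{On steady vortex flow in two dimensions, I}, Comm. Partial Differential Equations \textbf{8} (1983), 999--1030.

\bibitem{Yudovich} V. I. Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys. \textbf{3} (1963), 1407--1456.

\end{thebibliography}

\end{document}
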